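\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\Field}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\I}{\mathtt{I}}
\newcommand{\IMP}{\textnormal{\textsc{IMP}}}
\newcommand{\CSP}{\textnormal{\textsc{CSP}}}
\newcommand{\VCSP}{\textnormal{\textsc{VCSP}}}
\newcommand{\GB}{Gr\"obner }
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Research Question}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{The Complexity of the Ideal Membership Problem for Optimization Problems Over Finite Domains}
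\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An optimization problem comes with a chain of ideals: for each budget, take the polynomials that vanish on all solutions within that budget. We study the Ideal Membership Problem for these ideals when the problem is a Valued Constraint Satisfaction Problem.

Our main result is a complete classification. For every finite valued language over a finite domain and every degree bound, over the rationals or a finite field, membership is either in P or coNP-complete, and a decidable criterion tells which. All fixed degrees are tractable exactly when the optimization problem with constants is tractable (assuming $\mathrm{P}\neq\mathrm{NP}$). The recent dichotomy of Rafiey, Soleymani and Jaillet is the case of rational coefficients and no objective function.

The algorithm rests on a structural theorem: a cheapest solution at which a polynomial of degree $d$ is nonzero is an ordinary optimum once $O(d)$ variables are fixed. It follows that every tractable valued language with constants remains tractable under congruences modulo a fixed prime power. N\"agele, Sudakov and Zenklusen proved this for submodular functions.
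\end{abstract}

\section{Introduction}

In the \textsc{Ideal Membership Problem} (\IMP) we are given an ideal $\I\subseteq\Field[x_1,\ldots,x_n]$ and a polynomial $f$, and we ask whether $f\in\I$. For arbitrary generators this is EXPSPACE-complete~\cite{Mayr89,MM82}. Combinatorial optimization needs only a special case, where $\I$ is the vanishing ideal of a set of solutions and $f$ has bounded degree. This case must be solved just to write down the Theta Body relaxations of that set~\cite{GPT10}. It is also behind the criterion of Raghavendra and Weitz~\cite{RW17} for bounding the coefficients of Sum-of-Squares proofs, an issue raised by O'Donnell~\cite{OD17}.

Mastrolilli~\cite{Mas21} asked for which combinatorial problems the low-degree part of the vanishing ideal can be computed efficiently, and began a classification for Constraint Satisfaction Problems ($\CSP$s). The Boolean case is settled in~\cite{Mas21,BM25,BoM26}. Bulatov and Rafiey~\cite{BR22} developed the algebraic approach for larger domains. Very recently Rafiey, Soleymani and Jaillet~\cite{RSJ26} proved a dichotomy over $\Q$ for every finite domain and every degree.

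These results are about feasibility. None of them takes an objective function into account. With an objective $c$, the natural sets to consider are the solutions with $c(x)\le\tau$. Testing membership in their ideals, for all $\tau$, amounts to solving
\begin{equation}\label{eq:problem}
\min\{c(x)\mid f(x)\neq0\}.
\end{equation}
Problem~\eqref{eq:problem} has a history of its own. Over $\Field_2$, with $f$ linear, it contains the minimum odd cut problem and submodular minimization under a parity constraint (see~\cite{GR95}). Over $\Field_p$ it contains submodular minimization under a congruence modulo a power of $p$, which was solved by N\"agele, Sudakov and Zenklusen~\cite{NSZ19}. It also contains the corresponding Boolean $\CSP$s studied by Brakensiek, Gopi and Guruswami~\cite{BGG19}.

\begin{question}\label{q:main}
For which optimization problems can we efficiently compute the low-degree polynomials that vanish on all solutions within a given budget?
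\end{question}

\paragraph{This paper:} We answer Question~\ref{q:main} for all finite \emph{valued constraint languages}. In a Valued $\CSP$ ($\VCSP$) the objective is a sum of local terms that may be infinite, so costs and hard constraints can be mixed freely.

The algorithm of~\cite{RSJ26} uses an operation under which the solution set is closed. A budget destroys this closure. For example, the Boolean points with $x_1+x_2-x_3-x_4\le1$ are not closed under minimum, maximum, majority or minority. All that remains is a random operation that does not increase the cost \emph{on average}. Most of our work goes into deriving exact linear dependencies from this average.

\subsection{Main Results}

Let $D$ be a finite set and let $\Gamma$ be a finite set of functions $D^r\to\Q\cup\{\infty\}$, of various arities. An instance $\Cc$ of $\VCSP(\Gamma)$ is a function $c:D^n\to\Q\cup\{\infty\}$, given as a sum of members of $\Gamma$ applied to tuples of variables. Put $\Sol(\Cc)=\{x\mid c(x)<\infty\}$. For $D\subseteq\Field$ and $\tau\in\Q$, let $\I_{\Cc,\tau}$ be the vanishing ideal of $\{x\mid c(x)\le\tau\}$.

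\begin{definition}
The problem $\IMP_d(\Gamma)$ over $\Field$ has as input an instance $\Cc$ of $\VCSP(\Gamma)$, a budget $\tau\in\Q$ and a polynomial $f$ of degree at most $d$. It asks whether $f\in\I_{\Cc,\tau}$.
\end{definition}

If $\Gamma$ is \emph{crisp}, that is, $\{0,\infty\}$-valued, then $\tau=0$ gives the problem of~\cite{Mas21}.

We call $\Gamma$ \emph{cyclic} if it has an idempotent cyclic fractional polymorphism. These are the languages on the tractable side of the $\VCSP$ dichotomy when variables may be fixed to constants (see Section~\ref{sec:vcsp}). A function $D^n\to\Field$ is \emph{$d$-local} if it is a sum of functions of at most $d$ variables each. Polynomials of degree at most $d$ are $d$-local, whether they are written in the variables or in their indicator variables. Our first result solves~\eqref{eq:problem} for all such functions at once.

\begin{theorem}\label{th:witness}
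Let $\Gamma$ be cyclic, let $\Field$ be any field and let $d\ge1$. Given an instance $\Cc$ of $\VCSP(\Gamma)$ with $n\geq 2$ variables, one can compute in time $n^{O(d)}|\Cc|^{O(1)}$ a set $B\subseteq\Sol(\Cc)$ with the following property. For every $d$-local $f:D^n\to\Field$ that does not vanish identically on $\Sol(\Cc)$, the set $B$ contains a cheapest solution with $f\neq0$.
\end{theorem}

The main step is the following statement about the position of such a solution.

\begin{theorem}[Pinning Theorem]\label{th:pin}
There is a constant $K$, depending only on $|D|$, for which the following holds. Let $\Gamma$ be cyclic, let $f$ be $d$-local over any field, and let $x$ be a cheapest solution with $f(x)\ne0$ of an instance of $\VCSP(\Gamma)$. Then there is a set $J$ of at most $3Kd$ variables such that $x$ is cheapest among \emph{all} assignments that agree with $x$ on $J$.
\end{theorem}

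A language that is not cyclic can still be tractable in small degrees. Adapting the terminology of~\cite{RSJ26}, we call a map $e:D\to D$ \emph{covered} if $e(D)$ is contained in a set $A$ such that the restriction $\Gamma|_A$ is cyclic. We view maps $D\to D$ as assignments to variables $z_a$, $a\in D$.

\begin{definition}\label{def:span}
The language $\Gamma$ satisfies the \emph{span condition in degree $d$} if the following holds. Let $H$ be an instance on the variables $(z_a)_{a\in D}$ with $H(\mathrm{id})<\infty$, and let $p\in\Field[z_a:a\in D]$ have degree at most $d$ and $p(\mathrm{id})\ne0$. Then some covered map $e$ has $H(e)\le H(\mathrm{id})$ and $p(e)\ne0$.
\end{definition}

\begin{theorem}\label{th:dichotomy}
Let $\Field$ be $\Q$ or a finite field, let $\Gamma$ be a finite valued language over a finite set $D\subseteq\Field$, and let $d\ge0$. If $\Gamma$ satisfies the span condition in degree $d$, then $\IMP_d(\Gamma)$ is in \textnormal{P}, and the elements of degree at most $d$ of the reduced grlex \GB basis of $\I_{\Cc,\tau}$ can be computed in polynomial time. Otherwise $\IMP_d(\Gamma)$ is \textnormal{coNP}-complete.
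\end{theorem}

Hardness is meant under polynomial-time Turing reductions. The span condition is decidable (Remark~\ref{rem:decide}). For crisp languages over $\Q$ it is the condition of~\cite{RSJ26}.

If $\Gamma$ is cyclic then the identity is covered. If not, no surjective map is covered, and $H=0$, $p=\prod_{a<b}(z_a-z_b)$ violate the condition, for any ordering of $D$. This gives the following summary.

\begin{corollary}\label{cor:summary}
If $\Gamma$ is cyclic then $\IMP_d(\Gamma)$ is in \textnormal{P} for every $d$. Otherwise it is \textnormal{coNP}-complete for every $d\ge\binom{|D|}{2}$.
\end{corollary}

\subsubsection{Some Applications}

Division by a grlex \GB basis does not raise degrees. The basis in Theorem~\ref{th:dichotomy} is therefore $1$-effective up to degree $d$, in the sense of~\cite{Mas21,RW17}. The semidefinite program for the $k$-th Theta Body is built from the normal forms of the monomials of degree at most $2k$~\cite{GPT10}. Hence we can construct it with the budget included in the ideal.

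\begin{corollary}
Let $\Gamma$ be cyclic, $D\subseteq\Q$, and let $k$ be fixed. The $k$-th Theta Body relaxation of $\I_{\Cc,\tau}$ can be formulated in polynomial time, for every instance $\Cc$ and every budget $\tau$.
\end{corollary}

The next two consequences do not mention ideals. They are proved in Section~\ref{sec:algorithm}.

\begin{corollary}\label{cor:apps}
Let $\Gamma$ be cyclic. The following problems can be solved in polynomial time for instances of $\VCSP(\Gamma)$.
\begin{enumerate}[(a)]
\item For a fixed prime power $q$ and fixed $\ell$ and $r$: find a cheapest solution subject to $g_j(x)\equiv0\pmod q$ for $j=1,\ldots,\ell$, where each $g_j$ is a given sum of integer-valued functions of at most $r$ variables.
\item For fixed $k$: find the $k$ smallest distinct finite values of the objective, with solutions attaining them.
\end{enumerate}
\end{corollary}

\paragraph{Paper Structure:} Section~\ref{sec:background} collects the background. Section~\ref{sec:tract} outlines the tractability proof and sets up its geometry. Section~\ref{sec:selection} proves the main technical lemma, and Section~\ref{sec:pin} proves the Pinning Theorem. Section~\ref{sec:gb} contains the algorithms and Section~\ref{sec:hard} the hardness proof.

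\section{Background and Notation}\label{sec:background}

We write $x_J$ for the restriction of $x\in D^n$ to $J\subseteq[n]$, and $\pi_J$, $\pi_i$ for the coordinate projections.

\subsection{Valued Constraints and Fractional Polymorphisms}\label{sec:vcsp}

An operation $t$ of arity $m\ge2$ is \emph{cyclic} if $t(a_1,\ldots,a_m)=t(a_2,\ldots,a_m,a_1)$, and \emph{idempotent} if $t(a,\ldots,a)=a$. Operations act on tuples coordinatewise. A probability distribution $\omega$ on $m$-ary operations is a \emph{fractional polymorphism} of $\Gamma$ if
\begin{equation}\label{eq:convex}
\E_{t\sim\omega}\,h\big(t(z_1,\ldots,z_m)\big)\le\frac1m\sum_{j=1}^m h(z_j)
\end{equation}
for all $h\in\Gamma$ and all arguments $z_1,\ldots,z_m$. The objective of every instance then satisfies~\eqref{eq:convex} as well. We call $\omega$ idempotent or cyclic if all operations in its support are.

A \emph{pin} to $a\in D$ is the unary function that is $0$ at $a$ and $\infty$ elsewhere. Let $\Gamma^*$ be $\Gamma$ together with all pins. We use the following known results.

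\begin{theorem}[\cite{KKR17,KO15,Bul17,Zhuk20}]\label{th:vcsp}
If $\Gamma$ is cyclic then $\VCSP(\Gamma^*)$ is solvable in polynomial time. Otherwise it is \textnormal{NP}-hard.
\end{theorem}

\begin{theorem}[Reduction to a rigid core~\cite{KO15}]\label{th:core}
For every finite valued language $\Delta$ over $D$ there is a map $g:D\to D$, preserving the set of finite-cost tuples of each member of $\Delta$, such that $\VCSP(\Delta)$ and $\VCSP((\Delta|_{g(D)})^*)$ are polynomial-time equivalent.
\end{theorem}

\subsection{Ideals and Evaluation Vectors}\label{sec:ideals}

We refer to~\cite{CLO15} for \GB bases. Fix $d$ and $\Field$. The \emph{evaluation vector} $\ev(x)$ of $x\in D^n$ has one \emph{block} for each $J\subseteq[n]$ with $|J|\le d$. That block is the unit vector of $\Field^{D^J}$ indexed by $x_J$. The $d$-local functions are exactly the linear functions of $\ev(x)$. The vectors have $n^{O(d)}$ entries, all $0$ or $1$, so computations with them take place in the prime field.

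\subsection{Polyhedra}

Faces are nonempty, and \emph{edges} are bounded faces of dimension one. We use the following standard facts about a polyhedron that contains no line (see e.g.~\cite{Zie95}). A linear function that is bounded below attains its minimum at a vertex. The graph of vertices and edges of each face is connected. The cone of a polytope at a vertex is generated by the edges at that vertex. We also need a standard form of Euler's relation.

\begin{lemma}\label{lem:euler}
Let $c$ be a linear function that is bounded below on a polyhedron $\Psi$, and let $v$ be a vertex that does not minimize $c$. The faces $\Phi$ on which $v$ is the unique maximizer of $c$ are bounded, and $\sum_\Phi(-1)^{\dim\Phi}=0$.
\end{lemma}
\begin{proof}
The faces are bounded because $c$ does not decrease along any ray in $\Psi$. We argue by induction on $\dim\Psi$. The face $\{v\}$ contributes $1$. The others correspond, with dimension lowered by one, to the faces of the vertex figure at $v$ on which $c<c(v)$. There is at least one such face. Perturb $c$ slightly so that it orders the vertices of the figure strictly, and group these faces by their largest vertex. By induction every group has alternating sum $0$, except that of the smallest vertex, which has sum $1$. The total is $1-1=0$.
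\end{proof}

\section{The Ideal Membership Problem: Tractability}\label{sec:tract}

\subsection{Overview of the Proof of Theorem~\ref{th:witness}}

\paragraph{Main ideas.} We regard the functions satisfying~\eqref{eq:convex} as convex, and we map the solutions into a polyhedron on which all of them become linear. Its bounded faces are called cells. The proof establishes four facts.
\begin{itemize}
\item There are two rules that select a vertex from each cell. They work one coordinate at a time, and they disagree on every cell that is not a point (Lemma~\ref{lem:selection}).
\item The Pinning Theorem holds if $x$ is a vertex. To see this, multiply the values of $f$ at the two selected vertices and take an alternating sum over cells (Lemma~\ref{lem:vertex}).
\item With hard constraints, $x$ need not be a vertex. But it can be rounded to a mixture of \emph{boundedly many} vertices (Lemma~\ref{lem:round}). The product of $f$ over these vertices still has bounded degree, and this gives the general case.
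\item The optimal solutions of a pinned instance are closed under a cyclic operation. Their span can be computed over any field (Lemma~\ref{lem:span}).
\end{itemize}

\paragraph{Techniques.} Enumerating a bounded number of fixed variables is the strategy of~\cite{GR95,NSZ19} for submodular functions. Their analysis uses unions and intersections, which we do not have. Our Loop Lemma is a weighted form of the familiar argument that a cyclic operation turns a closed walk into a loop~\cite{BK12}; a related symmetrization appears in~\cite{KKR17}. The orientations of Section~\ref{sec:selection} are in the spirit of the graphs on pairs of values in~\cite{KZ13,TZ16}. The multilinear extension of a cyclic operation to evaluation vectors is used in~\cite{RSJ26}, where Lemma~\ref{lem:span} is proved for $\CSP$ instances over $\Q$. To treat all fields we combine it with prefix witnesses in the style of~\cite{BD06}, and with a three-coordinate argument like the one for critical relations in~\cite{KS12}.

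\subsection{Convex Functions and Cells}

Until the end of Section~\ref{sec:selection} we fix a finite set of $m$-ary operation symbols, $m\ge2$, and a probability distribution $\omega$ of full support on it. An \emph{algebra} is a finite nonempty set on which each symbol acts as a cyclic operation. We do \emph{not} assume idempotence. Subalgebras, products, homomorphisms and congruences have their usual meaning.

A function $h:S\to\Real$ on an algebra $S$ is \emph{convex} if it satisfies~\eqref{eq:convex}. The convex functions form a polyhedral cone $\Conv(S)$ that contains the constants. The minimizers of a convex function form a subalgebra. Convexity is preserved by pulling back along a homomorphism. If $\pi:S\to S'$ is a surjective homomorphism, it is also preserved by pushing forward,
\[
(\pi_*h)(u)=\min\{h(z)\mid\pi(z)=u\},
\]
as one sees by applying~\eqref{eq:convex} to minimizing preimages.

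Let $L(S)$ be the linear span of $\Conv(S)$. A function is \emph{strictly convex} if it lies in the interior of $\Conv(S)$ within $L(S)$. For $z\in S$, let $[z]\in L(S)^*$ be evaluation at $z$. Define
\[
\Pi(S)=\conv\{[z]\mid z\in S\}+\{u\in L(S)^*\mid u(h)\ge0\text{ for all }h\in\Conv(S)\}.
\]
This polyhedron contains no line, because $\Conv(S)$ spans $L(S)$. We view each $h\in L(S)$ as a linear function on it. By cone duality, $h$ is bounded below exactly when it is convex, and then its minimum is $\min_S h$. The minimizing face is bounded exactly when $h$ is strictly convex.

\begin{definition}
The \emph{cells}, \emph{edges} and \emph{vertices} of $S$ are the bounded faces, edges and vertices of $\Pi(S)$. For a cell $\Phi$ we put $S_\Phi=\{z\in S\mid[z]\in\Phi\}$. We write $h_\Phi$ for a nonnegative strictly convex function whose zero set in $\Pi(S)$ is $\Phi$.
\end{definition}

Thus $S_\Phi$ is a subalgebra and $\Phi=\conv\{[z]\mid z\in S_\Phi\}$. For a vertex $v$ the set $S_v$ may have more than one element.

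A homomorphism $\pi:S\to S'$ induces a linear map $\Pi(S)\to\Pi(S')$, dual to pulling back. We also call it $\pi$; it satisfies $\pi[z]=[\pi z]$. The preimage of a face is a face or is empty. So, given several homomorphisms from $S$ and a face in each target, the points of $\Pi(S)$ lying over all these faces form a face if there are any.

\begin{lemma}\label{lem:cells}
If $\pi:S\to S'$ is a surjective homomorphism and $\Phi$ is a cell of $S$, then $\pi\Phi$ is a cell of $S'$ and $\pi(S_\Phi)=S'_{\pi\Phi}$. In particular, vertices map to vertices.
\end{lemma}
\begin{proof}
Let $g\in L(S')$. For small $|\varepsilon|$ the function $h_\Phi+\varepsilon\,g\circ\pi$ is convex. Hence so is its push-forward $\pi_*h_\Phi+\varepsilon g$. Therefore $\pi_*h_\Phi$ is strictly convex. Its set of minimizers in $S'$ is $\pi(S_\Phi)$.
\end{proof}

\paragraph{Example: Submodular functions.} Let $S=\{0,1\}^n$, and let $\omega$ choose minimum and maximum with equal probability. The convex functions are the submodular ones. Every element is a vertex, and the cells correspond to chains of sets. The two selection rules can be taken to be the top and the bottom of a chain. Section~\ref{sec:selection} constructs a substitute for these rules in every algebra.

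\subsection{The Loop Lemma}

A relation is \emph{reflexive} if it contains all constant tuples.

\begin{lemma}[Loop Lemma]\label{lem:loop}
Let $\rho$ be a reflexive subalgebra of $S^2$ and let $H\ge0$ be convex on $\rho$. Suppose that the zeros of $H$, viewed as arcs on $S$, contain a closed directed walk. Then $H(z,z)=0$ for some $z$ such that $[z]$ is a vertex of $S$.
\end{lemma}
\begin{proof}
Define random operations $t_k$ of arity $m^k$. Let $t_0$ be the identity, and let
\[
t_k(z_0,\ldots,z_{m^k-1})=t\big(t_{k-1}(z^{(0)}),\ldots,t_{k-1}(z^{(m-1)})\big),\qquad z^{(j)}=(z_j,z_{j+m},z_{j+2m},\ldots).
\]
Here the same sample $t_{k-1}$ is used in all places, and $t\sim\omega$ is independent of it. A cyclic shift of the arguments rotates the list $z^{(0)},\ldots,z^{(m-1)}$ and shifts one of its members. So $t_k$ is cyclic. By induction, convex functions satisfy~\eqref{eq:convex} for $t_k$, with $m^k$ in place of $m$.

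Let the walk have length $r$. Go around it $\lfloor m^k/r\rfloor$ times and then add fewer than $r$ loops, to get a closed walk of length $m^k$ in $\rho$. Applied to its arcs, $t_k$ returns a loop $(z,z)$, and $\E\,H(z,z)\le r\max H/m^k$. Since $k$ is arbitrary and $S$ is finite, the convex function $z\mapsto H(z,z)$ has minimum $0$. The minimum is attained at a vertex.
\end{proof}

As a first consequence, vertices can be represented by elements in a coordinatewise way.

\begin{lemma}\label{lem:section}
Let $\pi_i:S\to S_i$, $i\in[n]$, be surjective homomorphisms and let $[x]$ be a vertex of $S$. One can choose $\sigma(v)\in S_v$ for all vertices $v$ so that $\sigma([x])=x$ and
\[
\pi_iv=\pi_iw\ \Longrightarrow\ \pi_i\sigma(v)=\pi_i\sigma(w).
\]
In particular, if the maps $\pi_i$ separate the elements of $S$, then they separate its vertices.
\end{lemma}
\begin{proof}
Consider tuples $(z_v)$ of elements of $S$ indexed by the vertices, and put $H=\sum_vh_v(z_v)$. We impose the required equations $\pi_iz_v=\pi_iz_w$ one at a time. Those imposed so far define a reflexive subalgebra $\rho$ of a power of $S$, which therefore projects onto $S$ in each coordinate. We maintain that $H$ has a zero in $\rho$. This is clear at the start.

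If $H$ has a zero, it vanishes on $\rho_p$ for some vertex $p$ of $\rho$. By Lemma~\ref{lem:cells}, $\rho_p$ projects onto $S_v$ in coordinate $v$. Let $\pi_iz_v=\pi_iz_w$ be the next equation. By the same lemma $\pi_i(S_v)=\pi_i(S_w)$; call this set $E$. The map $z\mapsto(\pi_iz_v,\pi_iz_w)$ sends $\rho$ onto a reflexive subalgebra of $S_i^2$. It sends $\rho_p$ to a set of arcs on $E$ in which every element has an outgoing arc. These arcs contain a closed walk. Lemma~\ref{lem:loop}, applied to the push-forward of $H$, gives a zero of $H$ that satisfies the new equation.

At the end $\rho_p$ projects onto $S_{[x]}$, so it contains a tuple with $z_{[x]}=x$.
\end{proof}

\section{The Selection Lemma}\label{sec:selection}

\begin{lemma}[Selection Lemma]\label{lem:selection}
For every algebra $S$ there are maps $s^+$ and $s^-$, each assigning to every cell one of its vertices, such that:
\begin{enumerate}[(i)]
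\item $s^+(\Phi)\ne s^-(\Phi)$ whenever $\dim\Phi>0$;
\item for every surjective homomorphism $\pi:S\to S'$, the vertices $\pi s^+(\Phi)$ and $\pi s^-(\Phi)$ are determined by $\pi\Phi$.
\end{enumerate}
\end{lemma}

The idea is to orient the edges consistently, and then to move forwards or backwards.

\subsection{Parallel Edges}

Let $e$ and $e'$ be directed edges of $S$. A \emph{link} from $e$ to $e'$ is a reflexive subalgebra of $S^2$ that has a directed edge with first projection $e$ and second projection $e'$. We call $e$ and $e'$ \emph{parallel} if such a link exists.

\begin{lemma}\label{lem:links}
\begin{enumerate}[(a)]
\item If a surjective homomorphism maps $e$ and $e'$ onto the same directed edge, then its kernel is a link from $e$ to $e'$.
\item If $\rho$ is a link from $e$ to $e'$ and $\rho'$ is a link from $e'$ to $e''$, then the relational product $\rho\circ\rho'$ is a link from $e$ to $e''$.
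\item No directed edge is parallel to its reverse.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with an observation. Let $\alpha:A\to C$ and $\beta:B\to C$ be surjective homomorphisms that map directed edges $(a_0,a_1)$ and $(b_0,b_1)$ onto the same directed edge. Then the algebra $\{(y,z)\mid\alpha y=\beta z\}$ has a directed edge that projects onto both. Indeed, consider its face lying over the two edges. By Lemma~\ref{lem:cells}, each vertex of this face lies over a pair $(a_j,b_l)$, and $\alpha a_j=\beta b_l$ forces $j=l$. Both values of $j$ occur, because $\alpha(A_{a_j})=\beta(B_{b_j})$. The graph of the face is connected, so some edge joins the two kinds of vertices.

Part (a) is the case $\alpha=\beta$. For (b), apply the observation to the second projection of $\rho$ and the first projection of $\rho'$. Then map the resulting edge to $\rho\circ\rho'$. Its image is a cell by Lemma~\ref{lem:cells}, and it is an edge because it projects onto $e$.

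For (c), suppose that a link $\rho$ has an edge $\eta$ whose ends lie over $(v,w)$ and $(w,v)$. By Lemma~\ref{lem:cells}, every element of $S_v\cup S_w$ has an arc in $\rho_\eta$ leading to $S_v\cup S_w$. Lemma~\ref{lem:loop}, applied to $h_\eta$, gives $(z,z)\in\rho_\eta$ with $[z]$ a vertex. But the only point of $\eta$ with equal projections is its midpoint. So $[z]=(v+w)/2$, which is not a vertex.
\end{proof}

Thus parallelism is an equivalence relation, and its classes come in pairs of opposites. An \emph{orientation} of $S$ is a choice of one class from each pair. It gives every edge a direction.

An orientation passes to every homomorphic image $S'=\pi(S)$. Indeed, the face over an edge of $S'$ has a connected graph, so it contains an edge that maps onto the given one. By part (a), all such edges induce the same direction.

\subsection{Monotone Functions}

Fix an orientation $o$. An affine function $\delta$ on a cell $\Phi$ is \emph{monotone} if $\delta(v)\le\delta(w)$ for each edge $v\to w$ of $\Phi$. Let $N_o(\Phi)$ be the set of points of $\Phi$ at which all monotone functions attain their maximum.

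\begin{lemma}\label{lem:top}
$N_o(\Phi)$ is a face of $\Phi$, and $\pi N_o(\Phi)=N_o(\pi\Phi)$ for every surjective homomorphism $\pi$.
\end{lemma}
\begin{proof}
By taking sums, choose a monotone $\delta_0$ that increases strictly along every edge along which some monotone function does. Let $N$ be its maximizing face. Every monotone function is constant on the edges of $N$, and hence on $N$. Every edge with exactly one end in $N$ points into $N$. So at a vertex of $N$ no edge increases a monotone function, and that vertex maximizes it. Hence $N=N_o(\Phi)$.

Monotone functions on $\pi\Phi$ pull back to monotone functions on $\Phi$. Thus $\pi N\subseteq N_o(\pi\Phi)$. For the converse, define on $\pi\Phi$ the concave function
\[
\bar\delta(u)=\max\{\delta_0(p)\mid p\in\Phi,\ \pi p=u\}.
\]
Its set of maximizers is $\pi N$, so it suffices to show that $\bar\delta$ is affine and monotone.

Take an affine function $a\ge\bar\delta$ that agrees with $\bar\delta$ at a relative interior point of $\pi\Phi$. The equation $\delta_0=a\circ\pi$ defines a face of $\Phi$. By Lemma~\ref{lem:cells} its image is a face of $\pi\Phi$. This face contains a relative interior point, so it is all of $\pi\Phi$. Hence $\bar\delta=a$.

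Let $u\to u'$ be an edge of $\pi\Phi$. Choose a vertex $p$ of $\Phi$ over $u$ with $\delta_0(p)=\bar\delta(u)$. The cone of $\Phi$ at $p$ maps onto the cone of $\pi\Phi$ at $u$. So some edge $pp'$ of $\Phi$ is mapped in the direction of $uu'$, and by Lemma~\ref{lem:cells} it is mapped onto $uu'$. Then $p\to p'$, and $\bar\delta(u')\ge\delta_0(p')\ge\delta_0(p)=\bar\delta(u)$.
\end{proof}

\begin{lemma}\label{lem:progress}
If $\dim\Phi>0$, then for some orientation there is a nonconstant monotone function on $\Phi$.
\end{lemma}
\begin{proof}
Let $\theta$ be a congruence of $S$ that is maximal subject to the quotient map $\pi:S\to S/\theta$ not sending $\Phi$ to a point. Call an edge of $\Phi$ \emph{visible} if its image is an edge.

\emph{Case 1: every link from a visible edge is contained in $\theta$.} Then parallel visible edges have the same directed image. Take an affine function $\delta$ on $\pi\Phi$ that is not constant on any edge. Direct each visible edge so that $\delta\circ\pi$ increases. No two of these directed edges lie in opposite classes, so this choice extends to an orientation. For it, $\delta\circ\pi$ is monotone and nonconstant.

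\emph{Case 2: there is a link $\rho\not\subseteq\theta$ from a visible edge $e=(v_0,v_1)$.} By Lemma~\ref{lem:links}, the symmetric relations $\theta$ and $\rho\circ\rho^{-1}$ are links from $e$ to $e$. The congruence $\Theta$ that they generate is a relational product of copies of them, so it is also such a link. It properly contains $\theta$, and therefore $\Phi$ becomes a point in $S/\Theta$. By Lemma~\ref{lem:cells}, for any two vertices $a,b$ of $\Phi$, every element of $S_a$ is $\Theta$-related to an element of $S_b$.

Let $\eta$ be an edge of $\Theta$ with both projections equal to $e$. For $j=0,1$ and a large constant $M$, define the convex functions
\[
H_j(z)=\min\{h_\eta(z,w)+Mh_{v_j}(w)\mid(z,w)\in\Theta\}.
\]
By the previous paragraph, for every vertex $a$ of $\Phi$ the value $H_j(a)$ is the minimum of $h_\eta$ on the face of $\Pi(\Theta)$ over $(a,v_j)$. Put $\delta=H_0-H_1$. This is an affine function on $\Phi$. Since $H_j(v_j)=0<H_j(v_{1-j})$, we have $\delta(v_0)<0<\delta(v_1)$.

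Let $(a_0,a_1)$ be an edge of $\Phi$ with $\delta(a_0)<\delta(a_1)$. We claim that it is parallel to $e$. The inequality says that
\[
H_0(a_0)+H_1(a_1)<H_1(a_0)+H_0(a_1).
\]
Add to $h_\eta(z,w)$ nonnegative multiples of $h_{a_0}(z)$, $h_{a_1}(z)$, $h_{v_0}(w)$ and $h_{v_1}(w)$. This adds arbitrary nonnegative constants to the rows and columns of the $2\times2$ table of minima $H_j(a_i)$. We can therefore make its two diagonal entries equal, and smaller than the other two. Minimize the modified function on the face of $\Pi(\Theta)$ over the edges $a_0a_1$ and $e$. The vertices of the minimizing face lie over $(a_0,v_0)$ or $(a_1,v_1)$, and both kinds occur. An edge joining the two kinds shows that $\Theta$ is a link from $(a_0,a_1)$ to $e$.

This proves the claim. So $\delta$ is monotone for every orientation in which $v_0\to v_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:selection}]
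Let $o_1,o_2,\ldots$ be a list of all orientations, repeated $|S|$ times. Obtain $s^+(\Phi)$ by applying $N_{o_1},N_{o_2},\ldots$ in turn to $\Phi$. Obtain $s^-(\Phi)$ in the same way, with every orientation reversed. By Lemma~\ref{lem:progress}, each pass through all orientations lowers the dimension until a vertex is reached. Property (ii) follows from Lemma~\ref{lem:top}.

Reversing an orientation negates the monotone functions. So the two processes first shrink $\Phi$ at the same step. At that step one passes to maximizers and the other to minimizers of a nonconstant function. This gives (i).
\end{proof}

\section{Proof of the Pinning Theorem}\label{sec:pin}

Let $\omega$ be an idempotent cyclic fractional polymorphism of $\Gamma$. Its support makes $D$ an algebra. The solutions of a satisfiable instance form a subalgebra of $D^n$, on which the objective is convex. We say that $J$ \emph{pins} $x$ in $S$ if $c(y)\ge c(x)$ for all $y\in S$ with $y_J=x_J$.

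\subsection{Vertices}

\begin{lemma}\label{lem:vertex}
Let $S$ be a subalgebra of $D^n$, let $c$ be convex on $S$, and let $f$ be $d$-local. Let $x$ be a cheapest element of $S$ with $f(x)\ne0$. If $[x]$ is a vertex of $S$, then some set of at most $2d$ variables pins $x$ in $S$.
\end{lemma}
\begin{proof}
Suppose not. Put $v=[x]$, and let $\mathcal D$ be the set of cells on which $v$ is the unique maximizer of $c$. Let $|J|\le2d$, and let $\Xi$ be a cell of $\pi_J(S)$ that contains $\pi_Jv$. The face of $\Pi(S)$ over $\Xi$ contains $v$. It also contains a cheaper point, since $J$ does not pin $x$. By Lemma~\ref{lem:euler}, the signs $(-1)^{\dim\Phi}$ of the cells $\Phi\in\mathcal D$ with $\pi_J\Phi\subseteq\Xi$ sum to zero. Each $\pi_J\Phi$ is a cell containing $\pi_Jv$, so induction on $\dim\Xi$ gives
\begin{equation}\label{eq:cancel}
\sum_{\Phi\in\mathcal D,\ \pi_J\Phi=\Xi}(-1)^{\dim\Phi}=0.
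\end{equation}

Take $\sigma$ from Lemma~\ref{lem:section}, for the coordinate projections, and $s^\pm$ from Lemma~\ref{lem:selection}. Put
\[
F(\Phi)=f\big(\sigma(s^+(\Phi))\big)\cdot f\big(\sigma(s^-(\Phi))\big).
\]
The $i$-th coordinate of $\sigma(s^\pm(\Phi))$ is determined by $\pi_i\Phi$. So $F$ is a sum of terms each of which depends only on $\pi_J\Phi$, for some $J$ with $|J|\le2d$. By~\eqref{eq:cancel},
\[
\sum_{\Phi\in\mathcal D}(-1)^{\dim\Phi}F(\Phi)=0.
\]
If $\Phi\ne\{v\}$, one of its two selected vertices differs from $v$. That vertex is cheaper than $x$, so $F(\Phi)=0$. The sum therefore equals $F(\{v\})=f(x)^2\ne0$, a contradiction.
\end{proof}

\subsection{Rounding to Few Vertices}

Every point of $\Pi(Q)$ is at least as expensive as some mixture of vertices, for all convex functions at once. We need a mixture whose size does not depend on $n$.

\begin{lemma}\label{lem:round}
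There is a constant $K$, depending only on $|D|$, with the following property. For every subalgebra $Q$ of $D^n$ and every $x\in Q$ there are $k\le K$ vertices $[z_1],\ldots,[z_k]$ of $Q$, and positive weights $\lambda_j$ with sum $1$, such that
\[
\sum_{j=1}^k\lambda_jh(z_j)\le h(x)\qquad\text{for all }h\in\Conv(Q).
\]
\end{lemma}
\begin{proof}
In this proof \emph{boundedly many} refers to a bound in terms of $|D|$. Put $Q_i=\pi_i(Q)$, and let $U_i$ be the set of $a\in Q_i$ for which $[a]$ is a vertex of $Q_i$. A random map from an algebra to itself is \emph{improving} if it does not increase any convex function in expectation, at any point. An improving map on $Q_i$ preserves the zero set of each $h_v$, so it maps $U_i$ into $U_i$.

\emph{Step 1. There is an improving random map $P$ on $Q$ that acts coordinatewise, maps each $Q_i$ into $U_i$, and has boundedly many different laws on the single coordinates.}

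Let $r=|D|$. Let $T$ be the algebra of $(r+1)$-ary operations on $D$ generated by the projections, and let $p_1\in T$ be the first projection. Write $[p_1]\in\Pi(T)$ as a convex combination of vertices plus a vector of the recession cone. This gives a random $\xi\in T$ such that $[\xi]$ is always a vertex and $\E\,h(\xi)\le h(p_1)$ for all $h\in\Conv(T)$.

For $w\in Q^r$ let $R_w$ be the random map $z\mapsto\xi(z,w)$. Evaluation at $(z,w)$ is a homomorphism $T\to Q$, so $R_w$ is improving. The same holds on each $Q_i$. The action of $R_w$ on coordinate $i$ depends only on the column $w_i\in Q_i^r$. If $w_i$ lists all elements of $Q_i$, then evaluation maps $T$ onto $Q_i$. In that case $R_w$ maps $Q_i$ into $U_i$, by Lemma~\ref{lem:cells}.

We identify a random coordinatewise map with its law, and we multiply laws by composing independent samples. For a law $\gamma$, the Ces\`aro limit $\gamma^\infty$ of $\gamma,\gamma^2,\ldots$ exists, as for any finite Markov chain. It is idempotent and satisfies $\gamma\gamma^\infty=\gamma^\infty\gamma=\gamma^\infty$. Products and limits commute with passing to one coordinate. List $Q^r$ as $w^1,\ldots,w^N$, and put
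\[
P_0=\mathrm{id},\qquad P_j=(P_{j-1}R_{w^j}P_{j-1})^\infty,\qquad P=P_N.
\]
All these maps are improving, on $Q$ and on each $Q_i$. By construction $P_jP_{j-1}=P_{j-1}P_j=P_j$ and $P_jR_{w^j}P_j=P_j$. It follows that
\begin{equation}\label{eq:absorb}
P_jR_{w^l}P_j=P_jP_lR_{w^l}P_lP_j=P_j\qquad\text{for }1\le l\le j.
\end{equation}
Some $w^l_i$ lists all of $Q_i$, so $P=PR_{w^l}P$ maps $Q_i$ into $U_i$. Moreover, if $w^j_i=w^l_i$ for some $l<j$, then by~\eqref{eq:absorb} the maps $P_j$ and $P_{j-1}$ have the same law on coordinate $i$. Hence the law of $P$ on that coordinate depends only on $Q_i$ and on the order in which the members of $Q_i^r$ first appear in $w^1_i,w^2_i,\ldots$. This leaves boundedly many possibilities.

\emph{Step 2. Passing to a single cell.}

Call two coordinates \emph{alike} if they have the same set $Q_i$, the same value $x_i$ and the same law of $P$. Let $Q'$ be the set $Q$ with the new cyclic operations $g\circ t$, weighted by drawing $g\sim P$ and $t\sim\omega$ independently. Sections~\ref{sec:tract} and~\ref{sec:selection} apply to this system too. The coordinate projections are still homomorphisms, and $\Conv(Q)\subseteq\Conv(Q')$.

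Let $\Lambda$ be the set of distributions $\mu$ on $Q$ that have equal marginals on alike coordinates and satisfy $\E_\mu h\le h(x)$ for all $h\in\Conv(Q)$. It is compact and convex, and it contains the point mass at $x$. If $\mu\in\Lambda$, then $\Lambda$ also contains the law $\mu'$ of $g(t(y_1,\ldots,y_m))$, where the $y_j$ are independent samples from $\mu$.

Let $S$ be a minimal subalgebra of $Q'$ that contains the support of a member of $\Lambda$. Let $h$ be strictly convex on $S$. Among the members of $\Lambda$ supported in $S$, consider those that minimize $\E_\mu h$, and choose one with maximal support. Then $\mu'$ and $(\mu+\mu')/2$ are minimizers as well. So the support of $\mu$ is a subalgebra, and hence equals $S$. Since $\E_{\mu'}h=\E_\mu h$, all convexity inequalities for $h$ on $S$ are equalities. Thus $-h$ is convex, and $0=h+(-h)$ is strictly convex. In other words, $\Pi(S)$ is itself a cell.

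Put $u=\sum_z\mu(z)[z]\in\Pi(S)$ and $S_i=\pi_i(S)$. The set $S_i$ is the support of the $i$-th marginal of $\mu$. Convexity on it depends only on $\omega$ and on the law of $P$ on coordinate $i$. So alike coordinates have the same polytope $\Pi(S_i)$ and the same point $\pi_iu$.

\emph{Step 3. Decomposing $u$.}

Let $s=s^+$ be given by Lemma~\ref{lem:selection} for $S$, and write $\pi_is(\Phi)=s_i(\pi_i\Phi)$. Refine likeness by also requiring the same rule $s_i$. A cell of $S_i$ is determined by a subset of $D$, so the number $\kappa$ of classes is still bounded.

There is exactly one right-continuous step function $v$ from $[0,1)$ to the vertices of $S$ such that, for all $\alpha\in[0,1)$,
\begin{equation}\label{eq:peel}
u_\alpha:=\frac{u-\int_0^\alpha v}{1-\alpha}\in\Pi(S)\quad\text{and}\quad v(\alpha)=s(\text{the smallest face containing }u_\alpha).
\end{equation}
Indeed, as long as this face is not a vertex, $u_\alpha$ moves away from $v(\alpha)$ along a line, and it reaches a smaller face before time $1$. Once it is a vertex, it stays there. So $v$ has at most $\dim\Pi(S)+1$ steps, and $\int_0^1v=u$.

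By Lemma~\ref{lem:cells}, $\pi_i$ maps the smallest face containing a point onto the smallest face containing its image. Hence $\pi_iv$ is the unique solution of~\eqref{eq:peel} for $\Pi(S_i)$, $s_i$ and $\pi_iu$. It has at most $|D|$ steps, and it is the same for alike coordinates. By Lemma~\ref{lem:section} the projections separate vertices, so $v$ takes at most $\kappa|D|$ values. Thus $u=\sum_j\lambda_jv_j$ for boundedly many vertices $v_j$ of $S$.

\emph{Step 4. Returning to $Q$.}

Each $S_{v_j}$ is closed under the new operations. So it contains an element $y_j$ whose $i$-th coordinate lies in $U_i$ for every $i$. For $h\in\Conv(Q)$ we have $\sum_j\lambda_jh(y_j)=\E_\mu h\le h(x)$. Consider the face of $\Pi(Q)$ lying over the vertices $[\pi_iy_j]$, $i\in[n]$. It contains $[y_j]$, and by Lemma~\ref{lem:section} it has only one vertex, say $[z_j]$. Every convex function attains its minimum over this face at that vertex. Hence $h(z_j)\le h(y_j)$.
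\end{proof}

\subsection{Arbitrary Solutions}

\begin{proof}[Proof of Theorem~\ref{th:pin}]
Let $S=\Sol(\Cc)$, let $K$ be as in Lemma~\ref{lem:round}, and let $\mathcal J$ be the collection of all sets of at most $Kd$ variables. Let $\widehat Q$ consist of the families $(z^{\mathcal U})_{\mathcal U\subseteq\mathcal J}$ of elements of $S$ such that
\begin{equation}\label{eq:cube}
z^\emptyset=x,\qquad z^{\mathcal U}_J=z^{\mathcal U\cup\{J\}}_J\quad\text{for all }\mathcal U\subseteq\mathcal J\text{ and }J\in\mathcal J.
\end{equation}
By idempotence, $\widehat Q$ is a subalgebra of a power of $D$. Apply Lemma~\ref{lem:round} to the constant family with value $x$. We obtain families $z_1,\ldots,z_k$ and weights $\lambda_j$. Put
\[
F(\mathcal U)=\prod_{j=1}^kf(z_j^{\mathcal U}).
\]
Expand the product using the locality of $f$. Each term involves only the variables of some $J\in\mathcal J$. By~\eqref{eq:cube}, it does not change when $J$ is added to $\mathcal U$. Therefore $\sum_{\mathcal U}(-1)^{|\mathcal U|}F(\mathcal U)=0$. Since $F(\emptyset)=f(x)^k\ne0$, there is a nonempty $\mathcal U$ with $F(\mathcal U)\ne0$. Fix it, and fix $J_0\in\mathcal U$.

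Let $Q\subseteq S$ be the projection of $\widehat Q$ to the component $\mathcal U$. It contains every $y\in S$ that agrees with $x$ on $J_0$. To see this, take the family that equals $y$ on the collections containing $J_0$, and $x$ on the others.

Put $y_j=z_j^{\mathcal U}$. By Lemma~\ref{lem:cells}, each $[y_j]$ is a vertex of $Q$. Pulling back functions gives
\begin{equation}\label{eq:dominate}
\sum_j\lambda_jh(y_j)\le h(x)\qquad\text{for all }h\in\Conv(Q).
\end{equation}
As $f(y_j)\ne0$, we have $c(y_j)\ge c(x)$ for all $j$. By~\eqref{eq:dominate} with $h=c$, equality holds throughout. So Lemma~\ref{lem:vertex} gives a set $J_j$ of at most $2d$ variables that pins $y_j$ in $Q$.

Let $J'=J_1\cup\dots\cup J_k$, and let $h(z)=\min\{c(y)\mid y\in Q,\ y_{J'}=z_{J'}\}$. This function is convex on $Q$, and $h(y_j)=c(x)$ for all $j$. By~\eqref{eq:dominate}, $h(x)\ge c(x)$. That is, $J'$ pins $x$ in $Q$. Hence $J_0\cup J'$ pins $x$ in $S$, and it has at most $3Kd$ elements.
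\end{proof}

\section{Truncated \GB Bases}\label{sec:gb}

\subsection{Spanning a Set of Optimal Solutions}

A pinned instance may have many optima, and $f$ may vanish on the one that a solver returns. The next lemma deals with this.

\begin{lemma}\label{lem:span}
Fix an idempotent cyclic operation $t$ on $D$ and a field $\Field$. Let $S\subseteq D^n$ be closed under $t$, and suppose that an oracle decides whether a partial assignment extends to a member of $S$. Then with $n^{O(d)}$ time and oracle calls one can find members of $S$ whose evaluation vectors span $\ev(S)$.
\end{lemma}
\begin{proof}
Let $m$ be the arity of $t$. A \emph{translation} of a $t$-closed set $A$ is a map $a\mapsto t(a,b_2,\ldots,b_m)$ with $b_l\in A$. Some element of $A$ can be reached from all its elements by sequences of translations. Indeed, by cyclicity $t(a,b,\ldots,b)$ is a translate of both $a$ and $b$, and we can merge the elements one at a time.

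\emph{Witnesses.} Let $S'$ be a nonempty set obtained from $S$ by fixing some variables. It is closed under $t$. We construct $r\in S'$ one coordinate at a time. Let $A_j$ be the set of $j$-th coordinates of the members of $S'$ that begin with $r_1,\ldots,r_{j-1}$. Choose $r_j\in A_j$ reachable from all elements of $A_j$. Let $X(S')$ contain $r$ and, for each $j$ and each $a\in A_j$, one member of $S'$ that begins with $r_1,\ldots,r_{j-1},a$. The oracle lets us compute this set.

\emph{Claim.} Let $\varphi$ map $S'$ to a vector space, and suppose that $\varphi(t(y_1,\ldots,y_m))=\alpha\big(\sum_l\varphi(y_l)\big)$ for a linear operator $\alpha$. If $\varphi$ vanishes on $X(S')$, then $\varphi=0$.

Idempotence gives $\varphi=m\alpha\varphi$, so $\alpha$ is a nonzero scalar on the span of the values of $\varphi$, unless that span is zero. We show by downward induction on $j$ that $\varphi$ vanishes on the members beginning with $r_1,\ldots,r_j$. For $j=n$ this holds because $r\in X(S')$. Let $y$ begin with $r_1,\ldots,r_{j-1},a$, and let $y'\in X(S')$ begin in the same way. Take translations that lead from $a$ to $r_j$. Lift their parameters to members of $S'$ that begin with $r_1,\ldots,r_{j-1}$, and apply the lifted translations to $y$ and to $y'$. Both results begin with $r_1,\ldots,r_j$. So a power of $\alpha$ annihilates $\varphi(y)-\varphi(y')=\varphi(y)$, which must then be zero. This proves the claim.

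\emph{The algorithm.} Extend $t$ multilinearly to each block, so that
\[
t(\ev(y_1),\ldots,\ev(y_m))=\ev(t(y_1,\ldots,y_m)).
\]
Let $R$ be the closure under $t$ of the union of the sets $X(S')$, where at most $2d$ variables are fixed. Let $W$ and $V$ be the spans of $\ev(R)$ and $\ev(S)$. Both are closed under $t$. To compute $W$, start with a basis chosen from the generators of $R$. Then apply $t$ to tuples of basis elements, and add any result outside the current span. By multilinearity this ends with a basis of $W$, after $n^{O(d)}$ steps.

\emph{Correctness.} Suppose that $W\ne V$. Choose a minimal set of blocks on which their projections differ, and discard all other blocks. At least three blocks $J_1,J_2,J_3$ remain, because $R$ and $S$ have the same projection onto any $2d$ variables. Let $V_l$ consist of the vectors of $V$ that vanish outside block $J_l$. By minimality,
\[
V=W+V_1=W+V_2=W+V_3.
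\]

Let $Z$ consist of the vectors of $V$ that vanish on block $J_1$. We evaluate $t$ on vectors of $V$. If one argument lies in $W\cap Z$, then the value lies in $W$: decompose the other arguments along $W+V_1$, and note that all terms with an argument in $V_1$ vanish. The value also lies in $W$ if two arguments lie in $Z$. Indeed, write them as $w+v_2$ and $w'+v_3$, with $w,w'\in W$ and $v_l\in V_l$. Then $w,w'\in W\cap Z$, and the remaining term, which contains both $v_2$ and $v_3$, is zero.

Now let $S'$ be obtained by fixing the variables of $J_1$, and let $r\in X(S')$. Put $\varphi(y)=\ev(y)+W\in V/W$. Let $\alpha$ be the operator on $V/W$ induced by $t(\,\cdot\,,\ev(r),\ldots,\ev(r))$. For $y\in S'$ we have $\ev(y)\in\ev(r)+Z$. Expand $t$ multilinearly around $\ev(r)$. Terms with two arguments in $Z$ vanish modulo $W$, so cyclicity gives the hypothesis of the claim. Hence $\ev(S')\subseteq W$. The sets $S'$ cover $S$, so $V=W$, a contradiction.
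\end{proof}

\subsection{The Algorithm}\label{sec:algorithm}

\begin{proof}[Proof of Theorem~\ref{th:witness}]
Enumerate all ways of fixing at most $3Kd$ variables. For each satisfiable one, the optimal solutions of the pinned instance form a subalgebra. A partial assignment extends to one of them exactly when fixing it leaves the optimum unchanged. By Theorem~\ref{th:vcsp} this can be tested in polynomial time. Apply Lemma~\ref{lem:span}, with any $t$ in the support of $\omega$, and let $B$ be the union of the resulting sets.

Let $x$ be a cheapest solution with $f(x)\ne0$. By Theorem~\ref{th:pin}, it is optimal for one of the pinned instances. So $\ev(x)$ is a linear combination of vectors $\ev(b)$ with $b\in B$ and $c(b)=c(x)$. One of these $b$ has $f(b)\ne0$.
\end{proof}

\begin{proof}[Proof of the tractable case of Theorem~\ref{th:dichotomy}]
For each $A\subseteq D$ such that $\Gamma|_A$ is cyclic, restrict the instance to $A$ and apply Theorem~\ref{th:witness} with degree $\max(d,1)$. Let $B$ be the union of the outputs, and let $B_\tau=\{b\in B\mid c(b)\le\tau\}$.

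Let $\deg f\le d$, and suppose that $f(x)\ne0$ and $c(x)\le\tau$. Substituting $z_{x_i}$ for the $i$-th variable gives an instance $H(e)=c(e\circ x)$ and a polynomial $p(e)=f(e\circ x)$ of degree at most $d$. By the span condition, some covered $e$ has $c(e\circ x)\le\tau$ and $f(e\circ x)\ne0$. Hence $f$ is nonzero somewhere on $B_\tau$. So a polynomial of degree at most $d$ lies in $\I_{\Cc,\tau}$ exactly when it vanishes on $B_\tau$.

For the \GB basis, scan the monomials of degree at most $d$ in increasing grlex order. Call a monomial standard if its vector of values on $B_\tau$ is not spanned by those of the earlier standard monomials. For every other monomial, Gaussian elimination gives a monic element of the ideal with that leading monomial and with all other monomials standard. Keep the elements whose leading monomials are minimal under divisibility. They are the elements of degree at most $d$ of the reduced \GB basis.
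\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
(a) We use the usual binomial encoding of congruences; compare~\cite{NSZ19,BGG19}. Let $q$ be a power of the prime $p$. Modulo $q$, write $g_j$ as a sum $G_j$ of $\{0,1\}$-valued functions of at most $r$ variables. By Lucas' theorem, $q$ divides $G_j$ exactly when $\binom{G_j+q-1}{q-1}$ is nonzero modulo $p$. This binomial coefficient is the elementary symmetric polynomial of degree $q-1$ in the summands of $G_j$ and $q-1$ further ones. So the product over $j$ is $\ell r(q-1)$-local over $\Field_p$. Compute $B$ for this degree, and return its cheapest member that satisfies the congruences.

(b) Let $r$ be the largest arity in $\Gamma$, and let $c_1<c_2<\cdots$ be the finite values of $c$. On $\Sol(\Cc)$, the function $\prod_{l<j}(c-c_l)$ agrees with an $r(j-1)$-local function over $\Q$. The cheapest solutions at which it is nonzero have cost $c_j$. So the set $B$ for $d=rk$ contains solutions of each of the costs $c_1,\ldots,c_k$ that exist.
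\end{proof}

\section{The Ideal Membership Problem: Intractability}\label{sec:hard}

An assignment $x$ with $c(x)\le\tau$ and $f(x)\ne0$ certifies non-membership, so $\IMP_d(\Gamma)$ is in coNP. The next lemma completes the proof of Theorem~\ref{th:dichotomy}. As in~\cite{Mas21,BR22,RSJ26}, we replace pinned variables by a fixed set of shared variables, which the input polynomial controls.

\begin{lemma}
If $\Gamma$ violates the span condition in degree $d$, then $\IMP_d(\Gamma)$ is \textnormal{coNP}-hard.
\end{lemma}
\begin{proof}
Let $H$ and $p$ violate the condition, and let $Y=\{e:D\to D\mid p(e)\ne0\}$. The minimum of $H$ on $Y$ is at most $H(\mathrm{id})$. So it is finite, and none of its minimizers is covered.

A \emph{gadget} is an instance whose variables include all the $z_a$. Its value $\psi(e)$ is its optimum when each $z_a$ is set to $e(a)$. Gadgets can be added, by sharing only the variables $z_a$. Consider the gadgets whose minimum on $Y$ is finite and is attained only at maps that are not covered. The instance $H$ is one of them. Choose such a gadget $\psi$ whose set $E$ of minimizers in $Y$ is minimal under inclusion.

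Then \emph{every} gadget $\varphi$ is constant on $E$, possibly with value $\infty$. Otherwise, for a large integer $M$, the minimizers of $M\psi+\varphi$ in $Y$ would have finite value and would form a proper subset of $E$.

Fix $e\in E$, and let $\Delta$ be $\Gamma$ together with the pins to the values in $e(D)$. The map $g$ of Theorem~\ref{th:core} fixes these values, so $A=g(D)$ contains $e(D)$. Since $e$ is not covered, $\Gamma|_A$ is not cyclic. By Theorems~\ref{th:vcsp} and~\ref{th:core}, $\VCSP(\Delta)$ is NP-hard.

Take an instance of $\VCSP(\Delta)$ with $s$ terms, and a budget $\tau$. Its finite values lie in $[-Cs,Cs]$ for a constant $C$. We may assume that $\tau\le Cs$ and that no variable is pinned to two values. Replace each variable pinned to $b$ by a variable $z_a$ with $e(a)=b$, and delete the pins. The result is a gadget $\varphi$, and $\varphi(e)$ is the optimum of the given instance.

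Choose $M=O(s)$ such that $M\psi(e')>M\psi(e)+2Cs$ for all $e'\in Y\setminus E$. Let $\Cc$ be the instance $M\psi+\varphi$, and let $\tau'=M\psi(e)+\tau$. An assignment of cost at most $\tau'$ with $p\ne0$ must restrict to a member of $E$ on the variables $z_a$. Since $\varphi$ is constant on $E$, such an assignment exists exactly when $\varphi(e)\le\tau$. So the given optimum is at most $\tau$ if and only if $p\notin\I_{\Cc,\tau'}$.
\end{proof}

\begin{remark}\label{rem:decide}
The span condition is decidable. There are finitely many possible terms on the variables $z_a$. Once we choose which of them occur in $H$, the requirement that $\{e\mid H(e)\le H(\mathrm{id})\}$ be a given set is a homogeneous system of linear inequalities in their multiplicities. So we can list all sets that arise. For each of them the condition is a rank test.
\end{remark}

\section{Conclusions and Future Directions}

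We classified bounded-degree ideal membership for the budget ideals of all finite valued languages. For languages with constants, whenever an optimum can be found efficiently, so can all identities of fixed degree among the solutions within any budget (assuming $\mathrm P\ne\mathrm{NP}$).

Two questions remain open. First, the constant $K$ in our proof grows very fast with $|D|$, whereas $2d$ pins are enough at a vertex. We do not know whether the number of pins can be bounded independently of the domain. Second, our membership certificates use the computed \GB basis. It would be useful to know when that basis has low-degree Sum-of-Squares derivations from the original constraints and the inequality $c\le\tau$. Derivations of this kind are what the criteria of~\cite{Mas26} need in order to transfer certificates back to the original system.

\end{document}
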